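\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremn}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definitionu}{Definition}
\theoremstyle{remark}
\newtheorem*{remarku}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\fin}{\mathrm{fin}}

\title{The Shafarevich problem for K3 surfaces over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the K3 surfaces over a global function field with prescribed places of good reduction are finite in number up to Frobenius twists. We give a criterion for this within each isogeny class of finite height. We deduce finiteness for ordinary surfaces outside two explicit monodromy types, and for surfaces of finite height with full monodromy outside two boundary cases. Finiteness can fail in the excluded cases.
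\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $C$ be a smooth, geometrically connected curve, not necessarily proper, over a finite field $\F_q$ of odd characteristic $p$. Let $K$ be its function field, $G_K$ the absolute Galois group of $K$, and $\ell\neq p$ a prime. For a K3 surface $X/K$ we write $N(X)=\mathrm{Pic}(X_{\bar K})$, we let $\rho$ be the rank of $N(X)$, and we let $h$ be the height of the formal Brauer group. We say that $X$ has good reduction on $C$ if it extends to a smooth and proper algebraic space over the henselisation of $C$ at every closed point.

The Shafarevich problem asks whether there are only finitely many such $X$. The base change $X^{(p^n)}$ of $X$ along the $n$th power of the Frobenius of $K$ again has good reduction on $C$, so the question has to be asked in the following form.

\begin{definitionu}
A set of isomorphism classes of K3 surfaces over $K$ is \emph{finite up to Frobenius} if there are finitely many K3 surfaces $X_i/K$ such that every member is isomorphic to some $X_i^{(p^n)}$ with $n\geq0$.
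\end{definitionu}

\subsection*{Finiteness in characteristic zero}
Over number fields the problem was solved by Andr\'e \cite{And96} for polarisations of fixed degree, and by She \cite{She17} in general.

\begin{theoremn}[Andr\'e, She]
Over a given number field, only finitely many K3 surfaces have good reduction outside a given finite set of places.
\end{theoremn}

Takamatsu \cite{Tak20} replaced good reduction by a condition on cohomology. All of these proofs use the Kuga--Satake construction to reduce to Faltings' theorem for abelian varieties.

\subsection*{Finiteness in positive characteristic}
Over finite fields, finiteness of K3 surfaces is a consequence of the Tate conjecture when $p\geq5$, by Lieblich, Maulik and Snowden \cite{LMS14}. Over $K$, finiteness up to Frobenius for semistable curves of fixed genus at least two goes back to Szpiro \cite{Szp81}. For K3 surfaces over $K$ we know of no earlier theorem of this kind.

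The proof in characteristic zero does not carry over, since an abelian variety over $K$ can have infinitely many $p$-power isogenous partners, even up to Frobenius. Supersingular K3 surfaces must also be set aside, because they move in complete rational families. We therefore assume that $h<\infty$.

Put $H_\ell(X)=H^2_{\mathrm{\acute et}}(X_{\bar K},\Q_\ell(1))$, and let $T_\ell(X)$ be the orthogonal complement of $N(X)$. Let $\fg_\ell$ be the Lie algebra of the Zariski closure of the image of $G_K$, with scalars extended to $\bar\Q_\ell$. We say that $X$ has \emph{full monodromy} if $\fg_\ell=\so(T_\ell(X))\otimes\bar\Q_\ell$. We call $X$ \emph{exceptional} if $T_\ell(X)\otimes\bar\Q_\ell$ has a non-degenerate $\fg_\ell$-summand of dimension $3$ or $4$ on which $\fg_\ell$ acts as the whole orthogonal Lie algebra. Neither notion depends on $\ell$. Our main result is the following.

\begin{theoremn}\label{thm:main}
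Fix $b\geq0$. Let $\Sigma$ be the set of K3 surfaces $X/K$ with good reduction on $C$, such that $H_\ell(X)$ has Swan conductor at most $b$ at every place, and which satisfy one of the following:
\begin{enumerate}
\item $X$ is ordinary and not exceptional;
\item $X$ is ordinary and $\rho\in\{3,5,8,9,11,12,15,17,20\}$;
\item $X$ has finite height and full monodromy, and $22-\rho-2h\notin\{1,2\}$.
\end{enumerate}
Then $\Sigma$ consists of the Frobenius twists of finitely many of its members. If $p>23$, the bound on the Swan conductors can be omitted.
\end{theoremn}

No polarisation is fixed here. In particular, only finitely many lattices occur as $N(X)$ for $X\in\Sigma$.

Theorem \ref{thm:main} comes from a criterion that applies to every surface of finite height. Let $M(X)$ be the overconvergent $F$-isocrystal given by $H^2(1)$ of $X$. We call $Y/K$ \emph{isogenous} to $X$ if there is an isometry $M(Y)\cong M(X)$. The slope zero part of $M(X)$ corresponds to a $p$-adic representation $V(X)$ of $G_K$, which carries a quadratic form. Let $I(X)$ be the group of isometric automorphisms of $M(X)$, and $J(X)$ the group of $G_K$-equivariant isometries of $V(X)$. These are $p$-adic Lie groups, and $I(X)$ maps to $J(X)$.

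\begin{theoremn}\label{thm:crit}
Let $X/K$ be a K3 surface of finite height.
\begin{enumerate}
\item If $J(X)/I(X)$ is compact, then the isogeny class of $X$ is finite up to Frobenius.
\item The converse holds if $p\geq5$ and $G_K$ acts trivially on $N(X)$.
\end{enumerate}
\end{theoremn}

\begin{remarku}
The surfaces constructed in the proof of (2) have the same $\ell$-adic Galois representations as $X$. We do not show that they have smooth models wherever $X$ does. The examples in \S\ref{sec:counter} do have good reduction. They show that the exclusions in Theorem \ref{thm:main}(1) and (3) cannot be dropped.
\end{remarku}

\subsection*{Organisation}
In \S\ref{sec:review} we collect the results that we quote. In \S\ref{sec:descent} we describe the crystalline lattices in an isogeny class, and show that they detect descent along Frobenius. In \S\ref{sec:fixed} we prove that each lattice comes from only finitely many surfaces. Theorem \ref{thm:crit} is proved in \S\ref{sec:crit}, and Theorem \ref{thm:main} in \S\ref{sec:main}. The counter-examples are in \S\ref{sec:counter}.

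\section{Review of cohomology and monodromy}\label{sec:review}

From now on all K3 surfaces have finite height. We use the letter $r$ for a variable prime different from $p$.

A K3 surface $X/K$ spreads out over a dense open $U\subset C$. Its second relative crystalline cohomology, twisted by $(1)$, is an overconvergent $F$-isocrystal $M(X)$ on $U$ \cite{MT04}. We shrink $U$ freely, and assume that the slopes are constant on $U$. They are then $-1/h$, $0$ and $1/h$, with multiplicities $h$, $22-2h$ and $h$. Restriction to a smaller open is fully faithful, and so is forgetting overconvergence \cite{Ked04}. We write $\Phi=p^{-1}\varphi$ for the Frobenius of $M(X)$, where $\varphi$ is the usual crystalline Frobenius. Thus $\Phi$ is an isometry
\[ M(X^{(p)})=F^*M(X)\longrightarrow M(X), \]
and $X^{(p)}$ is isogenous to $X$.

We need the Kuga--Satake construction in the following form, due to Kisin and Madapusi Pera; see \cite{Kis10}, \cite{MP16} and \cite[\S\S4--5]{MP15}. Let $\mathcal M_d$ be the moduli stack over $\F_p$ of K3 surfaces of finite height with a primitive polarisation of degree $2d$. Let $P_r$ and $P_\cris$ denote integral primitive cohomology, twisted by $(1)$ and equipped with the negative of the cup product.

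\begin{theorem}\label{thm:KS}
For each $d$ there are a scheme $S$ with a finite \'etale surjection $S\to\mathcal M_d$, a principally polarised abelian scheme $\mathcal A/S$ with Dieudonn\'e crystal $D$, a definite lattice $E$, and an Azumaya $\Z_{(p)}$-algebra $\mathcal B$ acting on the $F$-crystal $D$, with the following properties.
\begin{enumerate}
\item The map from $S$ to the moduli space of principally polarised abelian varieties is quasi-finite.
\item $P_r\otimes\Q$ embeds in $\End(T_r\mathcal A)\otimes\Q$. For almost all $r$, $P_r$ is a direct summand of $\End(T_r\mathcal A)$.
\item $\End(D)$ has a direct summand $\mathbf L$, which commutes with $\mathcal B$, is self-dual for the form $x\mapsto x\circ x$, and spans a sub-$F$-isocrystal. Multiplication gives $\mathrm{Cl}(\mathbf L)\otimes\mathcal B\cong\End(D)$. At every point, $p\Phi$ preserves $\mathbf L$ and has rank one modulo $p$.
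\item $\mathbf L$ contains the orthogonal sum of $P_\cris$ and the constant crystal $E$ with finite index, compatibly with Frobenius.
\end{enumerate}
\end{theorem}

Here one embeds the primitive lattice, with complement $E$, into a lattice of even rank that is self-dual at $p$, and $\mathcal B$ is the Clifford algebra of the latter. The Kuga--Satake scheme of the larger lattice has a polarisation of degree prime to $p$. A finite \'etale cover and an isogeny of degree prime to $p$ make it principal.

Let $G$ be the monodromy group of $M(X)\otimes\bar\Q_p$, and $\fg$ its Lie algebra. We write $\mathbf M$ for the $22$-dimensional quadratic space on which $G$ acts.

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item $H_r(X)$ and $M(X)$ are semisimple. In particular, isogenous surfaces have isomorphic $H_r$ for all $r$.
\item After identifying $\bar\Q_r$ with $\bar\Q_p$, the identity components of the monodromy groups of $H_r(X)$ and $M(X)$ are isomorphic, together with their representations.
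\item In both $H_r(X)$ and $M(X)$, the largest subobject with finite monodromy is the span of $N(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first cohomology of an abelian variety over a global function field is semisimple, by \cite{Zar75} for $r\neq p$ and by \cite{Pal22} for the overconvergent $F$-isocrystal. So semisimplicity follows from Theorem \ref{thm:KS}. The objects $H_r(X)$ and $M(X)$ have the same Frobenius polynomials, by Katz--Messing, and the rest of (1) follows by Chebotarev. Part (2) is \cite[Theorem 1.2.1]{DA20}. For $H_r(X)$, part (3) is the Tate conjecture \cite[Theorem 1]{MP15}. For $M(X)$, it then follows from (2) by counting dimensions.
\end{proof}

We write $M(X)_\fin$ for the subobject in (3), and $V(X)_\fin\subset V(X)$ for the corresponding subrepresentation.

Let $P\subset G$ be the monodromy group of the underlying convergent $F$-isocrystal. It preserves the slope filtration of $\mathbf M$. That filtration is split by a rational cocharacter of $P$, whose derivative we call $\nu\in\fg$. So the eigenvalues of $\nu$ are the slopes. Let $\mathbf M^0=\ker\nu$, and let $\fl$ be the centraliser of $\nu$ in $\fg$.

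\begin{theorem}[D'Addezio {\cite[Theorem 1.1.1]{DA23}}]\label{thm:par}
The identity component of $P$ is the stabiliser of the slope filtration in the identity component of $G$.
\end{theorem}

The cited statement is about the monodromy groups of the underlying isocrystals. Up to finite index, our groups are generated by these and by the Frobenius at one closed point. That element preserves the filtration, so the statement carries over.

Since $G$ is reductive, so is $\fl$. The group $P$ acts on the graded piece $\mathbf M^0$, and its identity component acts through the Levi subgroup with Lie algebra $\fl$. Unit-root $F$-isocrystals are equivalent to $p$-adic representations \cite{Cre87}. It follows that $V(X)$ is semisimple, and that
\begin{equation}\label{eq:Lie}
\mathrm{Lie}\,I(X)\otimes\bar\Q_p=\so(\mathbf M)^G=\so(\mathbf M)^P,\qquad
\mathrm{Lie}\,J(X)\otimes\bar\Q_p=\so(\mathbf M^0)^P.
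\end{equation}
The equality of the $G$- and $P$-invariants is the full faithfulness theorem of \cite{Ked04}.

\section{Crystalline lattices and descent along Frobenius}\label{sec:descent}

Fix $X$, and abbreviate $M=M(X)$, $V=V(X)$, $I=I(X)$ and $J=J(X)$. A \emph{marking} of a surface $Y$ is an isometry $M(Y)\to M$.

Let $k$ be the perfect closure of $K$, and put $H(Y)=H^2_\cris(Y_k/W(k))$. By \cite[Theorem 1.6.1]{Kat79} and \cite[II.7.2]{Ill79}, there is a slope decomposition
\[ H(Y)=H_-(Y)\oplus H_0(Y)\oplus H_+(Y) \]
with the following properties. The summands $H_-$ and $H_+$ are dual to each other. The summand $H_0$ is self-dual, and $\Phi$ is bijective on it. Finally, $H_-=H^2(Y_k,W\mathcal O)$, and $\Phi^{-1}$ acts on it as the Verschiebung, which is topologically nilpotent with cokernel of length one.

A marking places all of these lattices in the fibre of $M$ over $k$. The lattice $H_0(Y)$ then corresponds to a self-dual, $G_K$-stable $\Z_p$-lattice $\Lambda\subset V$. It is the flat cohomology group $H^2(Y_{\bar K},\Z_p(1))$ \cite[II.5]{Ill79}.

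\begin{lemma}
For each marked $Y$ there is a unique $n\in\Z$ with $H_-(Y)=\Phi^nH_-(X)$.
\end{lemma}

\begin{proof}
Let $n$ be minimal with $H_-(Y)\subset\Phi^nH_-(X)$. Then $H_-(Y)$ surjects onto $\Phi^nH_-(X)/\Phi^{n-1}H_-(X)$, which has length one. As $H_-(Y)$ is stable under $\Phi^{-1}$, it surjects onto all the later graded pieces as well. By completeness it equals $\Phi^nH_-(X)$.
\end{proof}

We call $(n,\Lambda)$ the \emph{type} of the marked surface. We will use three facts about types.
\begin{itemize}
\item The type determines $H(Y)$. A Cohen ring of $K$ maps faithfully flatly to $W(k)$, so the type also determines the $F$-crystal of $Y$ over $K$, together with its connection.
\item Changing the marking by $g\in I$ changes the type to $(n+v(g),g\Lambda)$, where $v\colon I\to\Z$ is the homomorphism defined by $gH_-(X)=\Phi^{v(g)}H_-(X)$.
\item Composing a marking of $Y$ with $\Phi$ gives a marking of $Y^{(p)}$, and its type is $(n+1,\Lambda)$.
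\end{itemize}
In particular, the $I$-orbit of $\Lambda$ depends only on $Y$, and is unchanged by Frobenius twists.

The next lemma is the standard descent argument for varieties without vector fields.

\begin{lemma}\label{lem:KS}
A K3 surface $Y/K$ is a Frobenius twist $Y_1^{(p)}$ if and only if $\mathrm{Fil}^2H^2_{\mathrm{dR}}(Y/K)$ is stable under the Gauss--Manin connection.
\end{lemma}

\begin{proof}
Write $K=K^p(t)$. The map $H^0(\Omega^2)\to H^1(\Omega^1)$ induced by $\nabla_{\partial_t}$ is cup product with the Kodaira--Spencer class. Contraction with a $2$-form identifies $\mathcal T_{Y/K}$ with $\Omega^1_{Y/K}$. So $\mathrm{Fil}^2$ is horizontal exactly when the Kodaira--Spencer class vanishes. This is the case for a Frobenius twist.

Conversely, if the class vanishes, then $\partial_t$ lifts to a derivation $\delta$ of $\mathcal O_Y$. The derivation $\delta^p$ is $K$-linear, and so it is zero, because $H^0(Y,\mathcal T_{Y/K})=0$ \cite{RS76}. By Cartier descent, $\ker\delta$ is the structure sheaf of a model of $Y$ over $K^p$.
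\end{proof}

\begin{proposition}\label{prop:descent}
Suppose that $Y$ has a marking of type $(n,\Lambda)$, and that some marked surface has type $(n-1,\Lambda)$. Then $Y\cong Y_1^{(p)}$ for a surface $Y_1$ that has a marking of type $(n-1,\Lambda)$.
\end{proposition}

\begin{proof}
Let $Y'$ have type $(n-1,\Lambda)$. Then $Y$ and $Y'^{(p)}$ have isomorphic $F$-crystals over $K$. Reduction modulo $p$ gives a horizontal isomorphism of their de Rham cohomology. This respects the Hodge filtrations, since by Mazur's theorem these are determined by Frobenius. Applying Lemma \ref{lem:KS} in both directions gives $Y\cong Y_1^{(p)}$. The marking of $Y$ and the isometry $\Phi$ then give a marking of $Y_1$ of the stated type.
\end{proof}

\section{Surfaces with a given lattice}\label{sec:fixed}

The aim of this section is to prove the following.

\begin{theorem}\label{thm:fixed}
Only finitely many K3 surfaces over $K$ have a marking of a given type $(n,\Lambda)$.
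\end{theorem}

We bound in turn the Picard lattice, the degree of a polarisation, the surface over $\bar K$, and its $K$-forms. Until the end of the proof of Proposition \ref{prop:height}, $Y$ runs through the marked surfaces of type $(n,\Lambda)$.

\begin{lemma}\label{lem:disc}
The discriminant of $N(Y)$ is bounded.
\end{lemma}

\begin{proof}
The quotient of $\Lambda$ by $N(Y)\otimes\Z_p$ is the Tate module of the Brauer group, and so it is torsion free. By Proposition \ref{prop:basic}(3), we get $N(Y)\otimes\Z_p=\Lambda\cap V_\fin$. This fixes the $p$-part of the discriminant.

By Proposition \ref{prop:basic}, the representations $N(Y)\otimes\Q_r$ and $T_r(Y)$ do not depend on $Y$. Choose a finite separable extension $K_1/K$ whose Galois group acts trivially on $N(X)$, and over which a Kuga--Satake variety $A$ of $X$ is defined. Then $G_{K_1}$ acts trivially on every $N(Y)$. Let $\mathbf T_r(Y)$ be the intersection of $T_r(Y)$ with integral cohomology. The $r$-part of the discriminant group of $N(Y)$ is isomorphic to $\mathbf T_r(Y)^\vee/\mathbf T_r(Y)$, and $G_{K_1}$ acts trivially on it.

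Fix $r$. The representation $T_r(X)$ of $G_{K_1}$ is semisimple and has no trivial constituent. Hence some element of the augmentation ideal of $\Z_r[G_{K_1}]$ acts on it as a power $r^c$. This element kills $\mathbf T_r(Y)^\vee/\mathbf T_r(Y)$ for every $Y$, which bounds the $r$-part.

It remains to show that the $r$-part is trivial for all large $r$, uniformly in $Y$. For large $r$, the $G_{K_1}$-module $A[r]$ is semisimple, and its commutant is $\End(A)/r$ \cite{Zar77}. Then $\End(A[r])$ is also semisimple \cite{Ser94}, and its invariants lift to invariants of $\End(T_rA)$. For large $r$, $\mathbf T_r(X)$ is a direct summand of $\End(T_rA)$, by Theorem \ref{thm:KS}(2), and it has no invariants. So $\mathbf T_r(X)/r$ is semisimple without invariants, and therefore has no trivial constituent. By Brauer--Nesbitt, the same holds for the reduction of any stable lattice in $T_r(X)$. This forces $\mathbf T_r(Y)^\vee=\mathbf T_r(Y)$.
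\end{proof}

The next step adapts the Weyl group argument of \cite{LMS14} to the presence of a Galois action; compare \cite{BLvL20}.

\begin{lemma}\label{lem:pol}
Each $Y$ has a primitive, $G_K$-invariant ample class of bounded degree.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:disc}, there are finitely many possibilities for the lattice $N(Y)$. An arithmetic group has finitely many conjugacy classes of finite subgroups. So there are finitely many possibilities for the pair $(N(Y),\Gamma_Y)$, where $\Gamma_Y$ is the image of $G_K$.

Suppose that the pairs for $Y$ and $Y'$ are isomorphic. After a change of sign, the isomorphism takes the ample cone of $Y$ to a $\Gamma_{Y'}$-stable chamber of the Weyl group of $N(Y')$. A unique element of the Weyl group moves this chamber to the ample cone of $Y'$. By uniqueness, that element commutes with $\Gamma_{Y'}$. Thus the least degree of an invariant ample class depends only on the pair.
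\end{proof}

\begin{proposition}\label{prop:height}
Fix $d$. The pairs $(Y,\xi)$, where $\xi$ is a primitive invariant ample class with $\xi^2=2d$, fall into finitely many isomorphism classes over $\bar K$.
\end{proposition}

\begin{proof}
We first normalise $\xi$. Let $V_0=V_\fin^{G_K}$. It corresponds to the largest trivial subobject of $M$, which is an orthogonal direct summand. So $\mathrm O(V_0)\subset I$, and $v$ vanishes on this subgroup. The stabiliser of $\Lambda$ in $\mathrm O(V_0)$ is open. Hence it has open orbits on the compact set $\{x\in\Lambda\cap V_0:x^2=2d\}$, and so finitely many orbits. After changing markings and dividing the pairs into finitely many groups, we may assume that $\xi$ is a fixed vector of $\Lambda$.

Lift $(Y,\xi)$ to a point $x\in S(K')$, where $S$ is as in Theorem \ref{thm:KS} and $[K':K]\leq\deg(S/\mathcal M_d)$. The marking identifies $\mathbf L_x[1/p]$ with the base change to $K'$ of a fixed $F$-isocrystal, namely $\xi^\perp\oplus E$.

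Over $\bar K$, the lattice $\mathbf L_x$ contains the fixed self-dual lattice $H_-\oplus H_+$, which must be an orthogonal summand. Now $p\Phi$ has rank one modulo $p$ both on $\mathbf L_x$ and on $H_-$. So $\Phi$ preserves the complementary summand, and is bijective on it. That summand therefore corresponds to a $\Z_p$-lattice lying between $(\Lambda\cap\xi^\perp)\oplus(E\otimes\Z_p)$ and its dual. There are only finitely many such lattices, so we may assume that this one is fixed as well.

Let $x$ and $x'$ be two of our points, with abelian varieties $A$ and $A'$ of dimension $g$. Over a common finite extension of $K$ we have an isometry $\mathbf L_x\cong\mathbf L_{x'}$, compatible with Frobenius and connections. By Theorem \ref{thm:KS}(3), it induces an isomorphism of algebras $\End(D_x)\cong\End(D_{x'})$, with the same compatibilities. Morita equivalence gives $D_{x'}\cong D_x\otimes\mathcal N$, where $\mathcal N$ is a lattice in an $F$-isocrystal of rank one. Both Dieudonn\'e crystals have determinant $\mathcal O(-g)$, so $\mathcal N^{\otimes2g}$ is trivial. Hence $\mathcal N$ is unit-root and corresponds to a character of finite order. After a further finite extension, $D_x\cong D_{x'}$.

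The Dieudonn\'e functor is fully faithful over our fields \cite[Theorem 4.1.1]{BM90}. Moreover
\[ \Hom(A,A')\otimes\Z_p=\Hom(A[p^\infty],A'[p^\infty]) \]
by \cite[Theorem 2.6]{dJ98}. So some homomorphism $A\to A'$ is congruent modulo $p$ to an isomorphism of $p$-divisible groups. It is an isogeny of degree prime to $p$. Such an isogeny identifies the Hodge bundles of the semi-abelian N\'eron models. Thus $A$ and $A'$ have the same stable height.

The stable height is the Weil height attached to the Hodge bundle, which is ample on the minimal compactification of the Siegel moduli space \cite[Chapter V]{FC90}. Our points have bounded degree over $K$. By Northcott's theorem, their images in the Siegel moduli space form a finite set. Theorem \ref{thm:KS}(1) completes the proof.
\end{proof}

\begin{lemma}\label{lem:forms}
Only finitely many polarised K3 surfaces over $K$ that are isogenous to $X$ become isomorphic over $\bar K$ to a given one.
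\end{lemma}

\begin{proof}
All of these surfaces have the same $H_\ell$. Let $\Gamma$ be the image of $G_K$ in $\mathrm{GL}(H_\ell(X))$. Given two of the surfaces, their scheme of polarised isomorphisms is finite. It is \'etale over $K$, because there are no vector fields. Automorphisms of a K3 surface act faithfully on $H_\ell$ \cite[Theorem 1.4]{Keu16}, so $G_K$ acts on the points of this scheme through $\Gamma$.

The forms in question are therefore classified by elements of $H^1(\Gamma,\Delta)$, for a fixed finite group $\Delta$. A compact $\ell$-adic Lie group is topologically finitely generated, so this set is finite.
\end{proof}

Theorem \ref{thm:fixed} follows from Lemma \ref{lem:pol}, Proposition \ref{prop:height} and Lemma \ref{lem:forms}.

\section{The finiteness criterion}\label{sec:crit}

Let $\mathcal L$ be the set of self-dual, $G_K$-stable lattices in $V$.

\begin{lemma}\label{lem:orbits}
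The group $J$ has finitely many orbits on $\mathcal L$. The group $I$ has finitely many orbits on $\mathcal L$ if and only if $J/I$ is compact, and otherwise every $J$-orbit contains infinitely many $I$-orbits.
\end{lemma}

\begin{proof}
Since $V$ is semisimple, the Jordan--Zassenhaus theorem shows that its stable lattices fall into finitely many isomorphism classes of $G_K$-modules. On a fixed lattice, the perfect invariant symmetric forms make up a compact set. The automorphism group of the module has open orbits on this set, since a self-adjoint automorphism close to $1$ has a self-adjoint square root. So $\mathcal L$ contains finitely many equivariant isometry classes, and these are the $J$-orbits. The rest holds because the stabiliser of a lattice in $J$ is open and compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}(1)]
By Lemma \ref{lem:orbits}, it is enough to fix $\Lambda$ and treat the surfaces with a marking of type $(n,\Lambda)$ for some $n$. Let $Z\subset\Z$ be the set of those $n$ that occur, and assume that it is not empty. It is stable under $n\mapsto n+1$.

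Suppose that $Z$ has a least element $n_0$. By Proposition \ref{prop:descent}, each of our surfaces is a Frobenius twist of one of type $(n_0,\Lambda)$. There are finitely many of these by Theorem \ref{thm:fixed}.

Otherwise $Z=\Z$. Take $Y$ of type $(0,\Lambda)$. By Proposition \ref{prop:descent}, $Y$ descends to $K^{p^m}$ for every $m$. A polarisation class descends with it, because the Picard scheme is \'etale. So the moduli point of $Y$ is defined over $\bigcap_mK^{p^m}=\F_q$. The twists $Y^{(p^a)}$ then fall into finitely many polarised isomorphism classes over $\bar K$. By Lemma \ref{lem:forms}, $Y^{(p^a)}\cong Y^{(p^{a'})}$ for some $a<a'$.

This isomorphism gives $g\in I$ with $g\Lambda=\Lambda$ and $v(g)=a'-a$. Each of our surfaces therefore has a marking of type $(n,\Lambda)$ with $0\leq n<a'-a$, and Theorem \ref{thm:fixed} applies again.
\end{proof}

For the converse we use two results of Bragg and Yang \cite[Theorems 1.2 and 1.3]{BY23}. They concern \emph{derived isogenies}, which are rational algebraic correspondences built from chains of twisted derived equivalences. These induce isometries on $H^2$, and can be composed and inverted. Write $H^2$ for the product of the integral \'etale and crystalline cohomology groups.

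\begin{theorem}[Bragg--Yang]\label{thm:BY}
Let $X$ be a K3 surface over an algebraically closed field of characteristic $p\geq5$.
\begin{enumerate}
\item Let $\iota\colon H^2(X)\to H^2(X)\otimes\Q$ be an isometric embedding that commutes with Frobenius and maps the summand $H_-$ onto itself. Then there are a K3 surface $X'$ and a derived isogeny $f$ from $X'$ to $X$ such that $f(H^2(X'))$ is the image of $\iota$.
\item A derived isogeny that identifies the integral cohomology groups, and takes an ample class to an ample class, agrees on cohomology with an isomorphism of surfaces.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:crit}(2)]
Let $\Lambda$ be the lattice of $X$, and let $j\in J$. We claim that some marked surface over $K$ has lattice $j\Lambda$. If $J/I$ is not compact, the claim and Lemma \ref{lem:orbits} produce infinitely many $I$-orbits of lattices. This suffices, since the orbit is unchanged by Frobenius twists.

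Let $\iota$ act by $j$ on $H_0$, and as the identity on $H_\pm$ and on \'etale cohomology. Theorem \ref{thm:BY}(1) gives $X'/\bar K$ and a derived isogeny $f$ from $X'$ to $X_{\bar K}$. For $\sigma\in\mathrm{Gal}(\bar K/k)=G_K$, consider the derived isogeny
\[ g_\sigma=f^{-1}\circ\sigma^*f \]
from $\sigma^*X'$ to $X'$. The image of $\iota$ is Galois stable, so $g_\sigma$ identifies the integral cohomology groups. Since $G_K$ acts trivially on $N(X)$, we have $g_\sigma(\sigma^*c)=c$ for every $c\in N(X')$. By Theorem \ref{thm:BY}(2), $g_\sigma$ comes from an isomorphism $\sigma^*X'\cong X'$.

This isomorphism is unique, because automorphisms act faithfully on cohomology. So the isomorphisms satisfy the cocycle condition. They form a continuous descent datum, as $X'$ and $f$ are defined over a finite extension of $k$. Hence $X'$ descends to $k$. The cohomology class of $f$ is then Galois invariant, and averaging represents it by a rational cycle defined over $k$.

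The surface and the cycle are defined over $K^{1/p^m}$ for some $m$. Transport them to $K$ by the $m$th power of Frobenius. We obtain a surface $Y/K$ and a correspondence that induces an isometry $M(Y)\cong M(X^{(p^m)})$. Composing with $\Phi^m$ gives a marking of $Y$ of type $(m,j\Lambda)$.
\end{proof}

\section{Main results}\label{sec:main}

We first reduce the compactness of $J/I$ to a statement about Lie algebras.

\begin{lemma}\label{lem:Lie}
If the restriction map $\so(\mathbf M)^{\fg}\to\so(\mathbf M^0)^{\fl}$ is surjective, then the image of $I$ has finite index in $J$.
\end{lemma}

\begin{proof}
The map is $P$-equivariant. By Theorem \ref{thm:par}, $P$ acts on both sides through its finite group of components. So the map stays surjective on $P$-invariants. By \eqref{eq:Lie}, $I\to J$ is surjective on Lie algebras. It comes from a homomorphism of algebraic groups over $\Q_p$. The lemma now follows from the finiteness of Galois cohomology over $\Q_p$ \cite{BS64}.
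\end{proof}

\begin{proposition}\label{prop:full}
If $X$ has full monodromy and $22-\rho-2h\notin\{1,2\}$, then $J/I$ is compact.
\end{proposition}

\begin{proof}
Write $\mathbf M=\mathbf M_\fin\oplus\mathbf T$. Then $\fg=\so(\mathbf T)$ by Proposition \ref{prop:basic}. We have $\mathbf M^0=\mathbf M_\fin\oplus\mathbf T^0$, where $\dim\mathbf T^0=22-\rho-2h$, and $\fl\supset\so(\mathbf T^0)$. By hypothesis, $\mathbf T^0$ is either zero or a non-trivial irreducible $\so(\mathbf T^0)$-module. So an element of $\so(\mathbf M^0)^\fl$ preserves both summands. On $\mathbf T^0$ it is a skew scalar, and hence zero. It therefore extends by zero on $\mathbf T$, and Lemma \ref{lem:Lie} applies.
\end{proof}

For ordinary surfaces, $\nu$ looks like the Hodge cocharacter of a complex K3 surface. The dichotomy in the next proof is the one in Zarhin's computation of Hodge groups \cite{Zar83}. Monodromy in the ordinary locus of orthogonal Shimura varieties has also been studied by Jiang \cite{Jia23}.

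\begin{proposition}\label{prop:ord}
Let $X$ be ordinary. If $J/I$ is not compact, then $X$ is exceptional, and $22-\rho$ is divisible by $3$ or by $4$.
\end{proposition}

\begin{proof}
Identify $\bigwedge^2\mathbf M$ with $\so(\mathbf M)$ by $(x\wedge y)(z)=\langle y,z\rangle x-\langle x,z\rangle y$. Since $h=1$, we have $\nu=e\wedge f$, where $e$ and $f$ are isotropic, $\langle e,f\rangle=1$, and $\mathbf M^0=\langle e,f\rangle^\perp$. Decomposing under $\mathrm{ad}\,\nu$ gives
\[ \fg=(e\wedge A)\oplus\fl\oplus(f\wedge B) \]
for some $\fl$-stable subspaces $A,B\subset\mathbf M^0$. The trace form is non-degenerate on the Lie algebra of a reductive group, so $A$ and $B$ are perfectly paired. For $a\in A$ and $b\in B$,
\[ [e\wedge a,f\wedge b]=-a\wedge b-\langle a,b\rangle\nu, \]
and so $a\wedge b\in\fl$. Applying $a\wedge b$ to $a'\in A$ shows that $\langle a,a'\rangle b\in A$. Symmetrically, $\langle b,b'\rangle a\in B$ for $b'\in B$. Hence either $A=B$ is non-degenerate, or $A$ and $B$ are both totally isotropic.

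Put $\mathbf M_1=\langle e,f\rangle\oplus(A+B)$ and $\mathbf M_2=\mathbf M_1^\perp$. These are complementary $\fg$-submodules, and $e\wedge A$ and $f\wedge B$ kill $\mathbf M_2$. Let $u\in\so(\mathbf M^0)^\fl$. If $u$ preserves $\mathbf M_2$, its restriction to $\mathbf M_2$ commutes with $\fg$. We try to extend $u$ to an element of $\so(\mathbf M)^\fg$.

If $A=B=0$, we extend $u$ by zero on $\mathbf M_1$.

Suppose that $A$ and $B$ are non-zero and totally isotropic. Then $\fl$ contains $A\wedge B=\gl(B)$, whose identity element acts on $B$, $A$ and $\mathbf M_2$ by $1$, $-1$ and $0$. So $u$ preserves these three spaces, and it acts as a scalar $c$ on $B$ and as $-c$ on $A$. The subspaces $\langle e\rangle\oplus B$ and $\langle f\rangle\oplus A$ are $\fg$-stable. We extend $u$ by $c$ on the first and by $-c$ on the second.

Suppose that $A=B$ has dimension at least $3$. Then $\fl\supset\so(A)$, which acts irreducibly on $A$ and trivially on $\mathbf M_2$. So $u$ preserves $\mathbf M_2$ and vanishes on $A$. We extend it by zero on $\mathbf M_1$.

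By Lemma \ref{lem:Lie}, we must be in the remaining case, where $A=B$ has dimension $1$ or $2$. Then $\fg\supset\so(\mathbf M_1)$, and $\dim\mathbf M_1$ is $3$ or $4$. By Proposition \ref{prop:basic}(2), $X$ is exceptional.

For the last assertion, extend $K$ so that the monodromy groups are connected. Then $\mathbf M_1$ defines an irreducible summand $M_1$ of $M\otimes\bar\Q_p$. By \cite{Laf02,Abe18}, for each field automorphism $\tau$ of $\bar\Q_p$ there is an irreducible companion $M_1^\tau$, of the same rank, whose Frobenius polynomials are the $\tau$-conjugates of those of $M_1$. Since the polynomials of $M$ are rational, each $M_1^\tau$ is a summand of $M\otimes\bar\Q_p$. Write
\[ M\otimes\bar\Q_p=(M_\fin\otimes\bar\Q_p)\oplus T'\oplus T'', \]
where $T'$ is the sum of the isotypic components of all the $M_1^\tau$.

The Frobenius polynomials of $T''$ are rational. Their roots are units away from $p$ and have absolute value $1$. They are also units at $p$, because both non-zero slopes occur in $M_1$. So these roots are roots of unity, and only finitely many polynomials occur. By Chebotarev and connectedness, the $\ell$-adic companion of $T''$ is trivial. It is a summand of $T_\ell(X)\otimes\bar\Q_\ell$, so $T''=0$ by Proposition \ref{prop:basic}(3). Thus $\dim\mathbf M_1$ divides $22-\rho$.
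\end{proof}

\begin{proposition}\label{prop:classes}
The K3 surfaces of finite height with good reduction on $C$, and with Swan conductors at most $b$, lie in finitely many isogeny classes.
\end{proposition}

\begin{proof}
Each $H_\ell(X)$ is a semisimple lisse sheaf of rank $22$ on $C$ with bounded ramification. By \cite[Theorem 2.1]{EK12}, its irreducible constituents over $\bar\Q_\ell$ lie in a finite set, up to twists by characters of the constant field. At a fixed closed point of $C$, the Frobenius polynomial is that of a K3 surface over a fixed finite field. It has only finitely many possible values, and this leaves finitely many possible twists. So there are finitely many $H_\ell(X)$.

A semisimple overconvergent $F$-isocrystal is determined by its Frobenius polynomials \cite[Appendix A]{Abe18}. So there are finitely many $M(X)$ up to isomorphism. The isometry classes of non-degenerate symmetric forms on a given $M(X)$ inject into the first Galois cohomology set of the $\Q_p$-algebraic group underlying $I(X)$. This set is finite \cite{BS64}.
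\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:classes}, $\Sigma$ meets finitely many isogeny classes. For $X\in\Sigma$, the quotient $J(X)/I(X)$ is compact, by Proposition \ref{prop:ord} in cases (1) and (2), and by Proposition \ref{prop:full} in case (3). So $\Sigma$ is finite up to Frobenius, by Theorem \ref{thm:crit}(1). Choose surfaces $X_i$ as in the definition, and discard those that have no twist in $\Sigma$.

Frobenius twists do not change $\rho$, $h$ or $H_\ell$. Chiarellotto, Lazda and Liedtke \cite[\S3]{CLL22} show that a K3 surface over the fraction field of an excellent henselian DVR with perfect residue field has good reduction if and only if it does so over a finite, purely inseparable extension. Applying this to the powers of Frobenius, we see that each $X_i$ and all of its twists lie in $\Sigma$.

Finally, if $p>23$, take $\ell$ to be a primitive root modulo $p$. Then $p$ does not divide the order of $\mathrm{GL}_{22}(\F_\ell)$. So wild inertia acts trivially on $H_\ell(X)$, and we may take $b=0$.
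\end{proof}

\section{Two counter-examples}\label{sec:counter}

Both examples apply Frobenius to just one factor of a product of elliptic curves. Let $E_1$ and $E_2$ be non-isotrivial elliptic curves over $K$ that are not isogenous over $\bar K$. Choose $C$ so that both have good reduction on $C$, and put
\[ X_n=\mathrm{Km}\bigl(E_1\times E_1^{(p^n)}\bigr),\qquad Y_n=\mathrm{Km}\bigl(E_1\times E_2^{(p^{2n})}\bigr). \]
Since $p$ is odd, these Kummer surfaces are ordinary and have good reduction on $C$. Within each sequence, $H_\ell$ is independent of $n$. The $X_n$ have $\rho=19$ and full monodromy $\so_3$, and the $Y_n$ have $\rho=18$ and full monodromy $\so_4$. So they are exceptional, and $22-\rho-2h$ equals $1$ and $2$ respectively.

\begin{theorem}
Neither $\{X_n\}$ nor $\{Y_n\}$ is finite up to Frobenius.
\end{theorem}

\begin{proof}
The geometric homomorphisms from $E_1$ to $E_1^{(p^n)}$ are the multiples of the relative Frobenius. So the N\'eron--Severi lattice of the product has discriminant $\pm2p^n$. That of $N(X_n)$ differs from this by a power of $2$, and hence it is unbounded. As $N$ is unchanged by Frobenius twists, this proves the first claim.

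Let $M_i$ be the first cohomology of $E_i$. The transcendental part of $M(Y_0)$ is $(M_1\otimes M_2)(1)$. It is absolutely irreducible, so $I(Y_0)$ acts on it by $\pm1$. We mark $Y_n$ by using the symplectic isomorphism $p^{-n}\varphi^{2n}\colon F^{2n*}M_2\to M_2$, together with the natural identification of the algebraic parts.

Over $k$, this isomorphism scales the lattice in the slope $0$ part of $M_2$ by $p^{-n}$, and the lattice in the slope $1$ part by $p^n$. The transcendental part of $V(Y_0)$ is a sum of two isotropic lines, each pairing one slope of $M_1$ with the other slope of $M_2$. For suitable generators $w$ and $w'$ of these lines, the lattice of $Y_n$ meets this plane in
\[ p^n\Z_pw\oplus p^{-n}\Z_pw'. \]
These lattices lie in pairwise distinct $I(Y_0)$-orbits. By \S\ref{sec:descent}, no two of the $Y_n$ are Frobenius twists of a common surface.
\end{proof}

\end{document}
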